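# A short proof of the Bellissard–Guarneri–Schulz-Baldes transport bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellissard, Guarneri and Schulz-Baldes bounded the transport exponents of a Hamiltonian in the rotation algebra from below by the multifractal dimensions of its density of states, for every Roth angle. We give a short, self-contained proof of the full theorem, working directly on the lattice. The key step is a large sieve inequality for magnetic translations, which follows from Bessel's inequality. The smoothness assumption on the Hamiltonian is not needed.

## 1. The theorem

Let $\theta=2\pi\alpha$ be a *Roth angle*: for every $\varepsilon>0$ there is $c_\varepsilon>0$ such that
$$\operatorname{dist}(n\alpha,\mathbb Z)\ge c_\varepsilon n^{-1-\varepsilon}\qquad(n\ge1).\tag{1}$$
Let $(e_m)$ be the standard basis of $\ell^2(\mathbb Z^2)$. Inner products are linear in the second variable. The magnetic translations are
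$$W(l)e_m=e^{i\theta(l_1m_2-l_2m_1)/2}e_{l+m}.$$
With $U=W(1,0)$ and $V=W(0,1)$, we have
$$UV=e^{i\theta}VU,\qquad W(m)=e^{-i\theta m_1m_2/2}U^{m_1}V^{m_2}.$$
We identify the rotation algebra $\mathcal A_\theta$ with the C\*-algebra generated by these operators. This is its faithful "2D representation" in [BGS].

The state $\tau(A)=\langle e_0,Ae_0\rangle$ satisfies $\tau(AB)=\tau(BA)$. This is immediate for the $W(m)$, and extends by separate weak continuity to the von Neumann algebra they generate.

The "1D representations" $\pi_\omega$, for $\omega\in\mathbb R/2\pi\mathbb Z$, act on $\ell^2(\mathbb Z)$ by
$$\pi_\omega(U)|n\rangle=|n+1\rangle,\qquad \pi_\omega(V)|n\rangle=e^{i(\omega-n\theta)}|n\rangle .$$
A *symmetry* is a matrix $S\in SL(2,\mathbb Z)$ with $S\ne\pm1$ and $\sup_{n\ge 0}\|S^n\|<\infty$. It acts on $\mathcal A_\theta$ by $W(m)\mapsto W(Sm)$.

Fix $H=H^*\in\mathcal A_\theta$ and a Borel set $\Delta\subset\mathbb R$. The density of states $\mathcal N$ is the probability measure given by $\int f\,d\mathcal N=\tau(f(H))$. Let $\mu$ be its restriction to $\Delta$. For $q>0$, put
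$$w_T(E)=\int e^{-T^2(E-E')^2}d\mu(E'),\qquad Z_q(T)=\int w_T^{-q}\,d\mu .$$
The multifractal dimensions are
$$D^\pm_{\mathcal N}(\Delta;1-q)={\lim_{T\to\infty}}^{\!\pm}\ \frac{\log Z_q(T)}{q\log T},$$
where $\lim^+=\limsup$ and $\lim^-=\liminf$.

Write $H_\omega=\pi_\omega(H)$ and
$$\psi_t=e^{-itH}\chi_\Delta(H)e_0,\qquad \psi_{\omega,t}=e^{-itH_\omega}\chi_\Delta(H_\omega)|0\rangle .$$
The moments, with values in $[0,\infty]$, are
$$M_{2D}(t)=\sum_{m\in\mathbb Z^2}(|m_1|^q+|m_2|^q)|\psi_t(m)|^2,\qquad
M_{1D}(t)=\int_0^{2\pi}\frac{d\omega}{2\pi}\sum_{n\in\mathbb Z}|n|^q|\psi_{\omega,t}(n)|^2 .$$
With $\langle f\rangle_T=\frac1{2T}\int_{-T}^Tf(t)\,dt$, the transport exponents are
$$\beta^\pm_\bullet(H,\Delta;q)={\lim_{T\to\infty}}^{\!\pm}\ \frac{\log\langle M_\bullet\rangle_T}{q\log T},\qquad \bullet\in\{1D,2D\}.$$
If $\mu=0$ or $H$ is a scalar, the moments vanish identically and these logarithms are undefined. We exclude these two trivial cases throughout.

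**Theorem.** *Let $\theta$ be a Roth angle, $H=H^*\in\mathcal A_\theta$, $\Delta\subset\mathbb R$ a Borel set, and $0<q<1$.*

*(i) We have $\beta^\pm_{2D}(H,\Delta;q)\ge D^\pm_{\mathcal N}(\Delta;1-q)$.*

*(ii) If $H$ is invariant under a symmetry, then*
$$\beta^\pm_{1D}(H,\Delta;q)=\beta^\pm_{2D}(H,\Delta;q)\ge D^\pm_{\mathcal N}(\Delta;1-q).$$

## 2. Previous results and what is new

Lower bounds on transport in terms of spectral dimensions go back to Guarneri [Gu], Combes [C] and Last [L]. Their multifractal versions are due to Guarneri and Schulz-Baldes [GS] and to Barbaroux, Germinet and Tcheremchantsev [BGT]. In the present setting they give $\beta^\pm_{2D}\ge\frac12D^\pm_{\mathcal N}(\Delta;1/(1+q))$. Kiselev and Last [KL] and Tcheremchantsev [T] showed how growth estimates for generalized eigenfunctions improve such bounds.

The two lower bounds in the Theorem, for $H\in C^2(\mathcal A_\theta)$, form the Main Theorem of Bellissard, Guarneri and Schulz-Baldes [BGS]. Theirs is the only proof I know of. It transfers the problem to $L^2(\mathbb R)$, estimates generalized eigenfunctions in a harmonic oscillator basis, and transfers the result back.

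The contribution here is a simpler proof. It keeps the strategy of inserting an eigenfunction estimate into a Guarneri-type argument, and changes the ingredients as follows.

| In [BGS] | Here |
|---|---|
| Weyl calculus, a Gaussian frame theorem, and comparison of spectral measures and moments between $L^2(\mathbb R)$ and the lattice | Not needed |
| Mehler kernel, continued fractions, Denjoy–Koksma inequality | Bessel's inequality (Lemma 1) |
| Disintegration of a joint spectral measure | The trace property (Lemma 2) |
| Selection of a dominant level set of $w_T$ | Integration over the box size (Section 4) |
| Metaplectic operators and inequalities for powers of noncommuting operators | The identity $\psi_t(Sm)=\psi_t(m)$ (Section 5) |

The complete proof occupies Sections 3–5 and uses only textbook analysis. It also removes the $C^2$ hypothesis and gives the equality in (ii). Section 6 is a short complement on moments of order $q\ge1$.

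Several devices are borrowed. The sliding window in Lemma 1 is that of Gallagher's lemma [Ga] from the theory of the large sieve. The spectral splitting and Gaussian time average in Lemma 3 follow [L, GS, BGT, T]. Estimating moments through the probability of being outside a box is standard; see [GKT]. No result of these papers is assumed.

## 3. Three lemmas

Put $r(m)=\max(1,|m_1|,|m_2|)$. For real $L>0$, let $P_L$ be the orthogonal projection onto the span of the $e_m$ with $r(m)\le L$. In particular, $P_L=0$ for $L<1$.

Fix $\varepsilon>0$. The first lemma shows that a sum of about $L^2$ squared matrix coefficients has size at most about $L$. This accounts for the gain of a factor 2 over the general bounds.

**Lemma 1 (large sieve).** *There is $C_\varepsilon\ge1$ such that, with $K(L)=C_\varepsilon L^{1+\varepsilon}$,*
$$\sum_{r(m)\le L}|\langle\eta,W(m)\xi\rangle|^2\le K(L)\,\|\xi\|^2\|\eta\|^2$$
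*for all $L>0$ and all $\xi,\eta\in\ell^2(\mathbb Z^2)$.*

*Proof.* We may assume $L\ge1$. Let $\delta=\min_{1\le n\le2L}\operatorname{dist}(n\alpha,\mathbb Z)$. The points $j\alpha$ with $|j|\le L$ are $\delta$-separated in $\mathbb R/\mathbb Z$. In particular, $\delta\le1/(2\lfloor L\rfloor+1)$.

Write $V=\int_{\mathbb R/\mathbb Z}e^{2\pi iy}\,dF(y)$, and let $F_x$ be the spectral projection for the open arc of length $\delta$ centred at $x$. Since $U^{-1}VU=e^{-2\pi i\alpha}V$, we have
$$U^{-j}F_xU^j=F_{x+j\alpha}.$$
By Fubini's theorem, in the weak sense,
$$\int_0^1e^{2\pi ikx}F_x\,dx=s_kV^k,\qquad s_k=\frac{\sin\pi k\delta}{\pi k},\quad s_0=\delta .$$
For $|k|\le L$ we have $|k|\delta\le\frac12$, so $s_k\ge2\delta/\pi$. Apply Bessel's inequality to the function $x\mapsto\langle\eta,F_xU^j\xi\rangle$, and then Cauchy–Schwarz:
$$\frac{4\delta^2}{\pi^2}\sum_{|k|\le L}|\langle\eta,V^kU^j\xi\rangle|^2
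\le\int_0^1|\langle F_x\eta,F_xU^j\xi\rangle|^2dx
\le\int_0^1\|F_x\eta\|^2\,\|F_{x+j\alpha}\xi\|^2dx .$$
For each $x$, the projections $F_{x+j\alpha}$ with $|j|\le L$ are mutually orthogonal, because their arcs are disjoint. The right side, summed over these $j$, is therefore at most
$$\|\xi\|^2\int_0^1\|F_x\eta\|^2dx=\delta\,\|\xi\|^2\|\eta\|^2 .$$
As $W(j,k)$ equals $V^kU^j$ up to a phase, the desired inequality holds with constant $\pi^2/(4\delta)$. By (1), this is at most $C_\varepsilon L^{1+\varepsilon}$. ∎

**Lemma 2 (generalized eigenfunctions).** *For each $L>0$ there is a Borel function $\varphi:\mathbb R\to\operatorname{Ran}P_L$ with $\|\varphi(E)\|^2\le K(L)$ for $\mathcal N$-almost every $E$, such that*
$$P_Lf(H)e_0=\int f(E)\,\varphi(E)\,d\mathcal N(E)$$
*for every bounded Borel function $f$.*

*Proof.* Write $f=gh$ with $|g|=h=|f|^{1/2}$. Since $e_m=W(m)e_0$, the trace property gives
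$$\langle e_m,f(H)e_0\rangle=\tau\big(W(m)^*g(H)h(H)\big)=\tau\big(h(H)W(m)^*g(H)\big)=\langle W(m)h(H)e_0,\,g(H)e_0\rangle .$$
Both $g(H)e_0$ and $h(H)e_0$ have squared norm $\int|f|\,d\mathcal N$. Lemma 1 therefore yields
$$\|P_Lf(H)e_0\|\le K(L)^{1/2}\,\|f\|_{L^1(\mathcal N)} .$$
The duality $(L^1)^*=L^\infty$, applied to each of the finitely many coordinates, produces $\varphi$. The same duality shows, for each unit vector $v\in\operatorname{Ran}P_L$, that $|\langle v,\varphi(E)\rangle|\le K(L)^{1/2}$ almost everywhere. Taking a countable dense set of such $v$ gives the bound on $\|\varphi(E)\|$. ∎

We now use the Gaussian time average
$$G_T[f]=\frac1{2T\sqrt\pi}\int_{\mathbb R}e^{-t^2/(4T^2)}f(t)\,dt,\qquad\text{for which}\quad G_T[e^{itx}]=e^{-T^2x^2}.$$

**Lemma 3 (escape from a box).** *For all $L,T>0$,*
$$G_T\big[\|(1-P_L)\psi_t\|^2\big]\ge\tfrac14\,\mu\{E:\ 2K(L)\,w_T(E)\le1\}.$$

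*Proof.* Let $B=\{E\in\Delta:2K(L)w_T(E)\le1\}$ and $u_t=e^{-itH}\chi_B(H)e_0$. Then
$$\langle u_t,\psi_t\rangle=\|u_t\|^2=\mu(B).$$
By Lemma 2,
$$\big|G_T[\langle P_Lu_t,P_L\psi_t\rangle]\big|
=\left|\int_B\!\int e^{-T^2(E-E')^2}\langle\varphi(E),\varphi(E')\rangle\,d\mu(E')\,d\mu(E)\right|
\le K(L)\int_Bw_T\,d\mu\le\frac{\mu(B)}2 .$$
Subtracting and applying Cauchy–Schwarz gives
$$\frac{\mu(B)}2\le\big|G_T[\langle u_t,(1-P_L)\psi_t\rangle]\big|\le\mu(B)^{1/2}\,G_T\big[\|(1-P_L)\psi_t\|^2\big]^{1/2}.$$
The claim follows by squaring. ∎

## 4. Proof of part (i)

We integrate Lemma 3 over the box sizes $L\le R$, where
$$R=T^A,\qquad A=\frac1{1-q},\qquad T\ge1 .$$
Constants $C$ may change from line to line and may depend on everything except $T$.

**Step 1: the cutoff at $R$ is harmless.** Cover the spectrum of $H$ by at most $CT$ disjoint intervals of length $1/T$. On each such interval $I$ we have $w_T\ge e^{-1}\mu(I)$, so $\int_Iw_T^{-1}d\mu\le e$. Hence $Z_1(T)\le CT$.

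Since $q<1$, we have $x^q\le\min(R,x)^q+R^{q-1}x$ for all $x>0$. Also $R^{q-1}=1/T$. Taking $x=1/w_T$ and integrating gives
$$\int\min(R,1/w_T)^q\,d\mu\ge Z_q(T)-C.\tag{2}$$

**Step 2: integration over $L$.** Consider the truncated moment
$$Y(t)=\sum_m\min(R,r(m))^q\,|\psi_t(m)|^2=\int_0^RqL^{q-1}\|(1-P_L)\psi_t\|^2\,dL .$$
For $L\le R$ we have $2K(L)\le\kappa L$, where $\kappa=2C_\varepsilon R^\varepsilon\ge1$. Lemma 3, Fubini's theorem and (2) give
$$\begin{aligned}
4\,G_T[Y]&\ge\int_0^RqL^{q-1}\,\mu\{\kappa Lw_T\le1\}\,dL\\
&=\int\min\Big(R,\frac1{\kappa w_T}\Big)^qd\mu\ \ge\ \kappa^{-q}\big(Z_q(T)-C\big).
\end{aligned}\tag{3}$$

**Step 3: return to the ordinary time average.** We have both $Y\le1+M_{2D}$ and $Y\le R^q$. Use the first bound for $|t|\le T^{1+\varepsilon}$. Use the second for the remaining times, whose Gaussian measure is at most $\exp(-T^{2\varepsilon}/4)$. Since $R$ is a power of $T$, this gives
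$$G_T[Y]\le C+T^\varepsilon\langle M_{2D}\rangle_{T^{1+\varepsilon}} .$$
Combining this with (3), we obtain
$$Z_q(T)\le C\,T^{\varepsilon(1+qA)}\big(1+\langle M_{2D}\rangle_{T^{1+\varepsilon}}\big).\tag{4}$$

**Step 4: exponents.** The additive 1 in (4) does not affect the exponents, because $\liminf_T\langle M_{2D}\rangle_T>0$. Indeed,
$$M_{2D}(t)\ge\|\psi_t\|^2-|\psi_t(0)|^2=\mu(\mathbb R)-\Big|\int e^{-itE}d\mu(E)\Big|^2 .$$
By Wiener's lemma, the time average of the right side tends to $\mu(\mathbb R)-\sum_E\mu(\{E\})^2$. As $0<\mu(\mathbb R)\le1$, this is positive unless $\mu$ is a unit point mass. In that case $H$ is a scalar, by faithfulness of $\tau$, and we excluded this.

Take logarithms in (4) and divide by $q\log T$. The map $T\mapsto T^{1+\varepsilon}$ is an increasing bijection of $[1,\infty)$, so for both upper and lower limits
$$D^\pm_{\mathcal N}(\Delta;1-q)\le\frac{\varepsilon(1+qA)}q+(1+\varepsilon)\,\beta^\pm_{2D}(H,\Delta;q).$$
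Letting $\varepsilon\downarrow0$ proves (i). ∎

## 5. Proof of part (ii)

We show that $M_{1D}$ and $M_{2D}$ are comparable at every time, for every $q>0$.

First we apply the usual partial Fourier transform. Define $J:\ell^2(\mathbb Z^2)\to L^2\big(\frac{d\omega}{2\pi};\ell^2(\mathbb Z)\big)$ by
$$(Je_m)(\omega)=\pi_\omega(W(m))|0\rangle=e^{-i\theta m_1m_2/2}e^{im_2\omega}|m_1\rangle .$$
It maps an orthonormal basis onto an orthonormal basis, so it is unitary. By construction, $JW(l)J^{-1}$ acts in the fibre over $\omega$ as $\pi_\omega(W(l))$. Hence $JHJ^{-1}$ acts as $H_\omega$, and $(J\psi_t)(\omega)=\psi_{\omega,t}$ for almost every $\omega$. Moreover, $J$ carries multiplication by $m_1$ to multiplication by $n$. Therefore
$$M_{1D}(t)=\sum_m|m_1|^q|\psi_t(m)|^2.\tag{5}$$

Now let $H$ be invariant under the symmetry $S=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Since $\det S=1$, the unitary $\Gamma e_m=e_{Sm}$ satisfies $\Gamma W(l)\Gamma^{-1}=W(Sl)$. Thus $\Gamma$ commutes with $H$. It also fixes $e_0$, so $\psi_t(Sm)=\psi_t(m)$. Substituting $Sm$ for $m$ in (5) gives
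$$M_{1D}(t)=\sum_m|am_1+bm_2|^q|\psi_t(m)|^2.\tag{6}$$

We have $b\ne0$. Otherwise $S=\pm\begin{pmatrix}1&0\\c'&1\end{pmatrix}$, whose powers are bounded only if $S=\pm1$. As $b$ is an integer, it follows that
$$|m_2|^q\le|bm_2|^q\le2^q\big(|am_1+bm_2|^q+|a|^q|m_1|^q\big).$$
By (5) and (6),
$$M_{1D}(t)\le M_{2D}(t)\le\big(1+2^q+2^q|a|^q\big)M_{1D}(t).$$
Hence $\beta^\pm_{1D}=\beta^\pm_{2D}$, and (ii) follows from (i). This completes the proof of the Theorem. ∎

## 6. Complement: higher moments

Remark 5 of [BGS] notes that the proof there is restricted to $q<1$. It indicates an extension to larger $q$ under the extra assumption that the upper and lower dimensions coincide. For $\Delta=\mathbb R$, the argument above needs no such assumption.

Let $\partial_1,\partial_2$ be the closed derivations with $\partial_jW(m)=im_jW(m)$. Write $H\in C^k(\mathcal A_\theta)$ if all derivatives of $H$ of order at most $k$ exist in $\mathcal A_\theta$.

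**Proposition.** *If $H\in C^k(\mathcal A_\theta)$ with $k\ge1$, and $\Delta=\mathbb R$, then both parts of the Theorem hold for $0<q<2k$.*

This covers the mean square displacement, $q=2$, for $H\in C^2(\mathcal A_\theta)$. It covers every $q>0$ for the critical Harper operator $U+U^*+V+V^*$.

*Proof.* The assumption $q<1$ was used only to obtain (2). It therefore suffices to prove (2) with $R=T^A$ for some $A>0$ independent of $\varepsilon$.

Iterating Duhamel's formula
$$\partial_je^{-itH}=-i\int_0^te^{-i(t-s)H}(\partial_jH)e^{-isH}ds$$
gives $\|\partial_j^ke^{-itH}\|\le C(1+|t|)^k$, with $C$ independent of $t$. The vector $(\partial_j^ke^{-itH})e_0$ has coordinates $(im_j)^k\psi_t(m)$. Hence
$$G_T\Big[\sum_mr(m)^{2k}|\psi_t(m)|^2\Big]\le CT^{2k}\qquad(T\ge1).\tag{7}$$

Fix $p$ with $q<p<2k$. Apply Lemma 3 with $\varepsilon_0=2k/p-1$ in place of $\varepsilon$, and integrate against $2kL^{2k-1}dL$ over $(0,\infty)$. This shows that the left side of (7) is at least $\frac14(2C_{\varepsilon_0})^{-p}Z_p(T)$. Thus $Z_p(T)\le CT^{2k}$.

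Finally, $x^q\le\min(R,x)^q+R^{q-p}x^p$ for all $x>0$. Taking $x=1/w_T$ and integrating gives (2) with $A=2k/(p-q)$. ∎
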